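\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Existence of irreducible instantons on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cpx}{\mathbb{C}} \newcommand{\real}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}} \newcommand{\proj}{\mathbb{P}^1}
\newcommand{\oo}{\mathcal{O}} \newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}} \newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
For every compact, simple, simply connected Lie group and every hyperk\"ahler
metric on a K3 surface, we determine the charges of the irreducible instantons
and of the instantons with full holonomy. The only obstructions come from index
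theory. In particular, there are instantons of charge nine with holonomy $E_8$,
one unit below the threshold expected in string theory.
\end{abstract}

\section{Introduction}

Which principal bundles over a given four-manifold carry irreducible instantons?
For the round sphere, Atiyah, Hitchin and Singer \cite{AHS} gave the answer for
every simple structure group. For K3 surfaces the question has been taken up
both in algebraic geometry \cite{Mu,Y} and in string theory \cite{B+,DMW,MV,SW}.
To our knowledge, a sharp answer has been proved only for unitary groups. The
general existence theorems of Taubes \cite{T} and Balaji \cite{Ba} require the
charge to be large.

The physical interest comes from the heterotic string. A smooth compactification
on K3 involves two $E_8$ instantons whose charges add up to $24$, and the gauge
group left in six dimensions is their stabiliser. This group is usually found by
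{\em sequential Higgsing}: one starts from an $SU(2)$ instanton and enlarges the
holonomy by small deformations. For charge $k\geq10$ the procedure breaks $E_8$
completely, while for $k=9$ it stops with an unbroken $SU(3)$. The models with
completely broken gauge group are accordingly listed as those with charges
$(12,12)$, $(11,13)$ and $(10,14)$ \cite{SW}. The model $(9,15)$ is matched with
an F-theory vacuum in which $SU(3)$ cannot be broken \cite{MV}.

Index theory, however, excludes only $k\leq8$. Duff, Minasian and Witten
\cite{DMW} remarked in 1996 that the moduli space for $k=9$ may have other
branches, and left the matter open. We show that it does have another branch,
on which $E_8$ is completely broken. We then solve the existence problem for
all simply connected simple groups.

The method is the one with which Jardim \cite{J} decided the existence of
doubly-periodic instantons. The Hitchin--Kobayashi correspondence replaces an
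instanton by a holomorphic bundle on an elliptic surface. The Fourier--Mukai
transform replaces the bundle by its {\em graph}, in the sense of Braam and
Hurtubise \cite{BH}, and a sufficiently nondegenerate graph forces stability.
Existence thus becomes a question about curves in a linear system. We apply this
to projective bundles that do not lift to $SU(n)$, and it is these that produce
the new branch.

Section \ref{hol} describes the obstructions and states the results.
Section \ref{metric} reduces the construction of projective instantons to a
single metric, and section \ref{graph} carries it out for that metric. Charge
nine is treated in section \ref{nine}, and the remaining cases in section
\ref{others}.


\section{Holonomy} \label{hol}

Let $X$ be a K3 surface with a hyperk\"ahler metric, oriented so that the
K\"ahler forms are self-dual. Let $G$ be a compact connected simple Lie group.
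An {\em instanton} is an anti-self-dual connection $A$ on a principal $G$-bundle
over $X$. Its {\em charge} is
$$ k=\frac{1}{8\pi^2}\int_X|F_A|^2 , $$
where the inner product on $\fg$ restricts to $-{\rm tr}(ab)$ on the
$\mathfrak{su}(2)$ of a long root. If $G$ is simply connected, $k$ is an integer
and determines the bundle.

The {\em holonomy} $H$ of $A$ is the closure of the group of parallel transports
around based loops. It is connected, since $X$ is simply connected. We say that
$A$ has {\em full holonomy} if $H=G$. We call $A$ {\em irreducible} if its
stabiliser is finite, that is, if $\fg^H=0$. In that case $H$ is semisimple,
because the centre of $\fh$ lies in $\fg^H$.

Fix one of the complex structures on $X$. A unitary representation $W$ of $G$
gives a holomorphic bundle with $c_1=0$, and so does a representation of $H$
when $H$ is semisimple. Write $c_2(W)$ for its second Chern number and $h^i(W)$
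for the dimensions of its cohomology groups. Holomorphic sections are parallel,
so $h^0(W)=h^2(W)=\dim W^H$. Riemann--Roch then gives
\begin{equation} \label{index}
0\leq h^1(W)=c_2(W)-2\left(\dim W-\dim W^H\right).
\end{equation}
For a representation of $G$ we have $c_2(W)=I(W)\,k$, where $I(W)$ is the Dynkin
index. An instanton with full holonomy must therefore satisfy
\begin{equation} \label{obstr}
I(W)\,k\geq2\dim W\quad\text{for every nontrivial irreducible }W.
\end{equation}

\paragraph{A remark on deformations.}
We enlarge holonomy groups by a dimension count, in the spirit of \cite{AHS}.

\begin{lem} \label{deform}
Let $A$ be an irreducible $G$-instanton with holonomy $H$. The holonomy of every
instanton close to $A$ contains a conjugate of $H$. Arbitrarily close to $A$
there is an instanton whose holonomy $K$ satisfies $c_2(W)=2\dim W$ for every
irreducible summand $W$ of the $K$-module $(\fg/\fk)_\cpx$.
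\end{lem}

\begin{proof}
On a hyperk\"ahler four-manifold the Weitzenb\"ock formula identifies the
obstruction space $H^2_A$ with $H^0_A\otimes\real^3$. Hence the irreducible
instantons form an open subset $\mathcal M$ of the moduli space, and
$\mathcal M$ is an orbifold of real dimension $2h^1(\fg_\cpx)$
\cite[chapter 4]{DK}.

Up to conjugacy, $G$ has finitely many connected semisimple subgroups. Given a
sequence $A_j\to A$, we may thus pass to a subsequence whose holonomies are
$g_jKg_j^{-1}$, with $K$ fixed and $g_j\to g$. Parallel transports converge, so
$H\subset gKg^{-1}$. This proves the first claim.

Now fix a connected semisimple $K\subset G$ with $\fg^K=0$, and one of the
countably many $K$-bundles which induce our $G$-bundle. The instantons on it
with holonomy $K$ form an orbifold of dimension $2h^1(\fk_\cpx)$, which maps
smoothly to $\mathcal M$. If $h^1((\fg/\fk)_\cpx)>0$, the image has measure
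zero. So almost every point of $\mathcal M$ has a holonomy $K$ with
$h^1((\fg/\fk)_\cpx)=0$. Since $\fg^K=0$, the second claim follows from
(\ref{index}).
\end{proof}

\paragraph{Summary of results.}
The first theorem answers the question of \cite{DMW}.

\begin{thm} \label{e8}
For every hyperk\"ahler metric on $X$ there are instantons of charge nine with
holonomy $E_8$. Up to gauge equivalence they form a smooth manifold of dimension
$88$. There are no irreducible $E_8$ instantons of smaller charge.
\end{thm}

For the general statement we list, for each group, the smallest dimension of a
nontrivial representation $W$ and its index. The one exception is $\Spin(7)$,
for which $W$ is the spin representation. The number $d$ is the number of
generators of the ring of invariant polynomials on $W$.
$$
\begin{array}{l|ccc|cc}
G & \dim W & I(W) & d & \kappa(G) & \kappa_0(G) \\ \hline
SU(n),\ n\geq2    & n   & 1  & 0 & 2n & 2n  \\
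Sp(n),\ n\geq2    & 2n  & 1  & 0 & 4n & 4n  \\
\Spin(7)          & 8   & 2  & 1 & 8  & 7   \\
\Spin(n),\ n\geq8 & n   & 2  & 1 & n  & n-1 \\
G_2               & 7   & 2  & 1 & 7  & 6   \\
F_4               & 26  & 6  & 2 & 9  & 8   \\
E_6               & 27  & 6  & 1 & 9  & 9   \\
E_7               & 56  & 12 & 1 & 10 & 10  \\
E_8               & 248 & 60 & 8 & 9  & 9
\end{array}
$$

\begin{thm} \label{full}
Let $G$ be simply connected, and let $X$ carry any hyperk\"ahler metric. There
is a $G$-instanton of charge $k$ with full holonomy if and only if
$k\geq\kappa(G)$. Equivalently, {\rm(\ref{obstr})} is the only obstruction.
\end{thm}

\begin{thm} \label{irred}
Under the same hypotheses, there is an irreducible $G$-instanton of charge $k$
if and only if $k\geq\kappa_0(G)$.
\end{thm}

In particular, an $E_8\times E_8$ instanton with charges $(k,24-k)$ and trivial
stabiliser exists exactly when $9\leq k\leq15$.

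By Yau's theorem, every polarisation of a K3 surface is the class of a
hyperk\"ahler metric. Through the Hitchin--Kobayashi correspondence for
principal bundles \cite{RS}, theorem \ref{full} therefore determines, for every
polarisation, the values of $c_2$ taken by stable $G^\cpx$-bundles with full
holonomy.

For $SU(n)$ and a generic polarisation, the bound $k\geq2n$ for stable bundles
is part of a theorem of Yoshioka \cite{Y}. Several other entries of the table
can be anticipated from the patterns of symmetry breaking in \cite{B+,MV}. Those
patterns suggest $10$ rather than $9$ for $E_8$.


\section{Hitchin--Kobayashi correspondence and change of metric} \label{metric}

All our examples will be built from $PU(n)$ instantons. A $PU(n)$-bundle has a
class $w\in H^2(X,\zed/n)$, and it lifts to $SU(n)/\zed_r$, where $r\mid n$,
exactly when $w$ is divisible by $n/r$. For the projectivisation of a vector
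bundle $V$ of rank $n$ we have
\begin{equation} \label{charge}
w=c_1(V)\bmod n,\qquad k=c_2(V)-\frac{n-1}{2n}c_1(V)^2,\qquad
\chi(V,V)=2n(n-k).
\end{equation}

Stability will always mean slope stability. On a compact K\"ahler surface, a
holomorphic bundle has a Hermitian--Einstein connection if and only if it is
polystable, and the connection is irreducible if and only if the bundle is
stable \cite{UY}. The induced $PU(n)$ connection is an instanton. Conversely,
suppose that a $PU(n)$ instanton has $w=h\bmod n$ with $h\in\Pic X$. It lifts to
a Hermitian--Einstein connection on a bundle with $c_1=h$, by taking the central
part of the curvature to be harmonic.

We use the following facts about K3 surfaces \cite{Hu}. Identify $H^2(X,\zed)$
with the K3 lattice $\Lambda$. The {\em period} of a hyperk\"ahler metric is the
positive three-plane $P\subset\Lambda_\real$ spanned by its K\"ahler classes.
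The periods are exactly the positive three-planes orthogonal to no vector of
$\Lambda$ of square $-2$. The period determines the metric up to homothety, and
the identification with $\Lambda$ up to sign. Finally, $O(\Lambda)$ acts
transitively on the primitive vectors of any given square. We call $P$
{\em generic} if $P^\perp\cap\Lambda=0$.

A triple of integers $(n,r,k)$ will be called {\em admissible} in the following
three cases:
$$ r=1,\ n\geq2,\ k\geq2n;\qquad (n,r)=(8,2),\ k\geq10;\qquad
(n,r)=(9,3),\ k\geq9. $$
Note that $k\geq n$ always, and that $k\geq n+n/r^2$ when $r\leq2$.

Fix an admissible triple. Let $\xi\in\Lambda$ be primitive with $\xi^2=-22$. We
say that $(P,\xi)$ is {\em realised} if the metric with period $P$ carries an
irreducible $PU(n)$ instanton of charge $k$ with $w=(n/r)\xi\bmod n$. The sign
ambiguity is harmless, since dualising changes $w$ into $-w$.

The next lemma is the twistor argument of Verbitsky \cite{V}, which was applied
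to projective bundles by Huybrechts and Schr\"oer \cite{HS}.

\begin{lem} \label{twistor}
If one pair $(P,\xi)$ with $P$ generic is realised, then all such pairs are
realised.
\end{lem}

\begin{proof}
By the action of $O(\Lambda)$, it is enough to vary $P$ with $\xi$ fixed.

Suppose first that $P$ and $P'$ share a two-plane $Q$ with
$Q^\perp\cap\Lambda=0$. The K3 surface with complex period $Q$ has $\Pic=0$, so
its K\"ahler cone is the positive cone. Thus $P=Q\oplus\real\omega$ and
$P'=Q\oplus\real\omega'$ for two K\"ahler classes on this surface. An instanton
for $\omega$ gives an $\omega$-polystable holomorphic bundle $\mathcal A$ of
$n\times n$ matrix algebras. All coherent sheaves have $c_1=0$, so stability
does not depend on the K\"ahler class. Hence $\mathcal A$ has an anti-self-dual
unitary connection for $\omega'$.

The multiplication of $\mathcal A$ is a holomorphic tensor, so it is parallel.
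The holonomy therefore lies in a compact subgroup of $PGL(n,\cpx)$, and we
obtain a $PU(n)$ instanton for $\omega'$ of the same topological type. Both
instantons are irreducible precisely when $H^0(\mathcal A)=\cpx$.

It remains to join any two generic periods by such steps. Call
$u\in\Lambda_\real$ generic if $u^\perp\cap\Lambda=0$. Generic vectors are dense
in $\Lambda_\real$ and in every generic period. Consider the triples of vectors
that span a positive three-plane. Every period has a basis in each of the two
components of this space, so we may fix one component. Cover it by products of
three open balls contained in it. Two triples of generic vectors in one such
product are joined by changing one vector at a time, and each change is a step
of the above kind. Overlapping products share a triple of generic vectors, so
connectedness finishes the proof.
\end{proof}

For a special metric, stable bundles might all be lost on a wall. We prevent
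this by choosing $\xi$ to suit the metric.

\begin{lem} \label{wall}
Suppose that all pairs with generic period are realised. Then for every period
$P$ there is a $\xi$ such that $(P,\xi)$ is realised.
\end{lem}

\begin{proof}
The lattice $N=P^\perp\cap\Lambda$ is primitive and negative definite, of rank
at most $19$. Its nonzero vectors have square at most $-4$.

\smallskip\noindent{\it Step 1: the choice of $\xi$.}
Write $\Lambda=U\oplus\Lambda'$, where $U$ is a hyperbolic plane with standard
basis $u,u'$. The vectors $u-(11+y^2/2)u'+y$, with $y\in\Lambda'$, are primitive
of square $-22$. If $r>1$, then $r$ is prime, and their reductions modulo $r$
span a space of dimension at least $20$. We can then choose
$\xi\notin N+r\Lambda$. If $r=1$, any $\xi$ will do.

Pick $h_0\in\xi+r\Lambda$ with $h_0^2>0$, and put $h=(n/r)h_0$. Give $X$ the
complex structure whose K\"ahler class $\omega$ is a positive multiple of the
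projection of $h$ to $P$. Then $h_0\in\Pic X$, so $X$ is projective, and
$N=\Pic X\cap\omega^\perp$.

To a sheaf $F$ we attach invariants $(n_F,\eta_F,t_F)$ by
$$ {\rm ch}(F)\,e^{-h/n}\sqrt{{\rm td}\,X}=(n_F,\eta_F,-t_F). $$
They are additive in exact sequences, and Riemann--Roch reads
\begin{equation} \label{rr}
-\chi(F,F')=\eta_F\cdot\eta_{F'}+n_Ft_{F'}+n_{F'}t_F .
\end{equation}
A stable sheaf is simple, so it satisfies
\begin{equation} \label{simple}
\eta_F^2+2n_Ft_F\geq-2 .
\end{equation}
We must find an $\omega$-stable bundle with invariants $(n,0,k-n)$.

\smallskip\noindent{\it Step 2: a semistable bundle.}
Take a K\"ahler class $\omega'$ near $\omega$ with $\Pic X\cap\omega'^\perp=0$.
Its period is generic, so there is an $\omega'$-stable bundle $V$ with the
required invariants. We claim that, for $\omega'$ close enough to $\omega$,
every such $V$ is $\omega$-semistable.

Otherwise $V$ is strictly semistable for some $\omega''\neq\omega$ on the
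segment from $\omega'$ to $\omega$. Here we use Grothendieck's lemma \cite{HL},
by which only finitely many classes of saturated subsheaves destabilise along
the segment. Let $(n_i,\eta_i,t_i)$ be the invariants of the Jordan--H\"older
factors for $\omega''$. Then $\eta_i\cdot\omega''=0$, and $\eta_1\neq0$ because
$V$ is $\omega'$-stable. Summing (\ref{simple}) gives
$\sum(-\eta_i^2)/2n_i\leq k$. So $\omega''$ lies on a hyperplane $\eta^\perp$
with $n\eta\in\Pic X$ and $-2nk\leq\eta^2<0$. These hyperplanes are locally
finite in the K\"ahler cone, so those that come near $\omega$ pass through it.
None contains $\omega'$, so they meet the segment only at $\omega$. This proves
the claim.

\smallskip\noindent{\it Step 3: an upper bound.}
The moduli space of simple bundles on $X$ is smooth \cite{Mu}. Put $V$ in an
algebraic family over a smooth irreducible base, with bijective Kodaira--Spencer
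maps, and replace it by a very general member. It is still $\omega'$-stable.
Apply generic smoothness to the countably many relative flag schemes. It shows
that every filtration of $V$ extends along every first order deformation.

Suppose that $V$ is not $\omega$-stable. Let $V_1,\dots,V_m$, with $m\geq2$ and
$V_1\subset V$, be the torsion-free stable factors of a Jordan--H\"older
filtration for $\omega$. Write $(n_i,\eta_i,t_i)$ for their invariants. We use
the filtered Ext groups of Dr\'ezet and Le Potier \cite[section 1]{DL}. The
groups $\Ext_-$ are computed by a spectral sequence from the $\Ext(V_i,V_j)$
with $i\geq j$, and the groups $\Ext_+$ from those with $i<j$. There is an exact
sequence
$$ \Ext^1(V,V)\to\Ext^1_+\to\Ext^2_-\to\Ext^2(V,V)\to\Ext^2_+\to0 . $$
Its first map is the obstruction to extending the filtration, so it vanishes.
As $\Ext^2(V,V)=\cpx$, we obtain
$$ S:=-\sum_{i<j}\chi(V_i,V_j)\leq\dim\Ext^2_--1 . $$

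Now $\Ext^2(V_i,V_j)$ is dual to $\Hom(V_j,V_i)$. A nonzero map between stable
sheaves of equal slope induces an isomorphism of their double duals. So this
space has dimension at most one, and vanishes unless
$(n_i,\eta_i)=(n_j,\eta_j)$. If $q$ is the number of pairs $i<j$ for which this
equality holds, then
\begin{equation} \label{upper}
S\leq m-1+q .
\end{equation}

\smallskip\noindent{\it Step 4: a lower bound.}
The class $r\eta_i=rc_1(V_i)-n_ih_0$ lies in $N$. Our choice of $\xi$ forces
$r\mid n_i$, and hence $\eta_i\in N$. We have $\sum\eta_i=0$ and $\eta_1\neq0$,
so at least two of the $\eta_i$ are nonzero. By (\ref{rr}),
\begin{equation} \label{lower}
S=-\frac12\sum_i\eta_i^2+\sum_i(n-n_i)t_i\ \geq\ 4+\sum_i(n-n_i)t_i .
\end{equation}

If $\eta_i\neq0$, then (\ref{simple}) gives $t_i>0$. Suppose that $t_i<0$. Then
$\eta_i=0$, and the even number $\chi(V_i,V_i)=-2n_it_i$ equals $2$. Write
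$n_i=lr$, so that $c_1(V_i)=lh_0$. Riemann--Roch gives $1=l(rs-lh_0^2/2)$ for
some integer $s$. Therefore $l=1$, $t_i=-1/r$ and $h_0^2/2\equiv-1\pmod r$.
Since $h_0^2/2\equiv-11\pmod r$, this can happen only if $r\leq2$.

If $r=3$, all the $t_i$ are thus nonnegative, and $S\geq4$. But $m\leq3$, and
$q\leq1$ because the $\eta_i$ are not all equal. This contradicts (\ref{upper}).

If $r\leq2$, put $b=n/r$ and let $p$ be the number of negative $t_i$. Then
$p\leq m-1$, $m\leq b$, $n-n_i\geq(m-1)r$ and $r(k-n)\geq b$. The nonnegative
$t_i$ add up to $k-n+p/r$, so
$$ \sum_i(n-n_i)t_i\geq(m-1)(b+p)-p(b-1)=(m-1)b-p(b-m)\geq m(m-1). $$
Since $m-1+q\leq m(m-1)$, inequalities (\ref{upper}) and (\ref{lower}) again
contradict each other. Hence $V$ is $\omega$-stable.
\end{proof}


\section{Spectral curves and the graph of an instanton} \label{graph}

It remains to realise a single generic pair. Let $Y$ be a K3 surface with
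$$ \Pic Y=\zed e\oplus\zed f\oplus\zed\xi,\qquad e^2=f^2=0,\quad e\cdot f=1,
\quad \xi\cdot e=\xi\cdot f=0,\quad\xi^2=-22 . $$
Such a surface exists by the surjectivity of the period map. After applying an
isometry of $\Pic Y$, we may assume that $f$ is the fibre class of an elliptic
fibration $Y\to\proj$. No class of square $-2$ is orthogonal to $f$. So all
fibres $Y_t$ are irreducible, and $\sigma=e-f$ is the class of a section.

The relative Poincar\'e sheaf on $Y\times_{\proj}Y$ defines a Fourier--Mukai
autoequivalence $\Phi$ of the derived category of $Y$ \cite{Br}. It sends a
smooth point $y$ of a fibre to the line bundle $\oo(y-\sigma)$ on that fibre.

\paragraph{The graph.}
Let $C\subset Y$ be a smooth irreducible curve with $C\cdot f=n$ that misses the
singular points of the fibres, and let $L$ be a line bundle on $C$. The
Poincar\'e sheaf is invertible on $C\times_{\proj}Y$, which is finite and flat
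over $Y$. Hence $V=\Phi(L)$ is locally free of rank $n$, and for general $t$
\begin{equation} \label{split}
V|_{Y_t}=\bigoplus_{y\in C\cap Y_t}\oo_{Y_t}(y-\sigma).
\end{equation}
The map $t\mapsto[V|_{Y_t}]$ is the {\em graph} of $V$. It carries the same
information as the spectral curve $C$.

The following lemma plays the part of Jardim's observation that a nonconstant
graph gives a stable bundle \cite{J}. In this form it is due to Friedman, Morgan
and Witten \cite{FMW2}.

\begin{lem} \label{stable}
For any K\"ahler class $\omega_0$, the bundle $V$ is stable with respect to
$\omega_0+\tau f$ for all large $\tau$.
\end{lem}

\begin{proof}
Let $F\subset V$ be a subsheaf of rank strictly between $0$ and $n$. The
summands in (\ref{split}) are distinct and of degree zero. So
$c_1(F)\cdot f\leq0$, with equality only if $F|_{Y_t}$ is the sum of some of
them for general $t$. This would single out a proper nonempty set of sheets of
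$C\to\proj$ invariant under monodromy, contradicting the irreducibility of $C$.
Thus $c_1(F)\cdot f\leq-1$, while $c_1(V)\cdot f=0$. The $\omega_0$-slopes of
the subsheaves of $V$ are bounded above, and the lemma follows.
\end{proof}

\paragraph{Existence of graphs.}
The numerical conditions in the definition of an admissible triple are explained
by the next lemma.

\begin{lem} \label{curve}
If $(n,r,k)$ is admissible, the linear system of
$$ C=ne+\left(k-n+\frac{11n}{r^2}\right)f+\frac nr\,\xi $$
is base point free and its general member is smooth and irreducible. Moreover
$C^2=2n(k-n)$.
\end{lem}

\begin{proof}
The class is integral in all three cases. For a class $D=xe+yf+z\xi$ with $x>0$,
eliminate $y$ using $D^2=2xy-22z^2$. This gives
\begin{equation} \label{CD}
C\cdot D=\frac{nD^2}{2x}+(k-n)x+\frac{11n}{r^2x}(rz-x)^2 .
\end{equation}
Taking $D=C$ yields $C^2=2n(k-n)\geq0$. As $C\cdot f>0$, the class $C$ is nef if
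it is nonnegative on every curve $D$ of square $-2$. Such a curve has
$x=D\cdot f>0$.

If $rz\neq x$, then (\ref{CD}) is positive, because $r^2<11$. If $rz=x$, then
$D^2=-2$ reads $z(11z-ry)=1$. So $z=1$, $x=r$ and $r\mid10$. In this case
$r\leq2$, and $C\cdot D=(k-n)r-n/r\geq0$. Hence $C$ is nef.

We now use two results of Saint-Donat \cite{SD}. First, a primitive nef class of
square zero defines a base point free pencil of curves of genus one. This
settles $k=n$, where $C=9e+11f+3\xi$. Second, a nef class of positive square is
base point free, with smooth irreducible general member, unless $C\cdot D=1$ for
some curve $D$ of square zero.

Let $k>n$ and suppose that such a $D$ exists. It is not a fibre, since
$C\cdot f=n\geq2$. So $x>0$, and (\ref{CD}) forces $k-n=x=rz=1$. Then $r=1$,
which contradicts $k\geq2n$.
\end{proof}

\begin{prop} \label{seed}
For every admissible triple and every hyperk\"ahler metric on $X$, there is an
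instanton of charge $k$ with structure group and holonomy $SU(n)/\zed_r$.
\end{prop}

For a generic polarisation of a projective K3 surface, the underlying stable
bundles are also provided by Yoshioka's theorem \cite{Y}. Our applications need
in addition the control of the holonomy and of the special metrics.

\begin{proof}
Take a general curve $C$ as in lemma \ref{curve}, and let $V=\Phi(L)$. By
(\ref{split}), $\det V$ agrees with $\oo(C-n\sigma)$ on the general fibre. So
$c_1(V)=(n/r)\xi+jf$ for some integer $j$. Raising the degree of $L$ by one adds
to the class of $V$ the transform of a point, and so raises $j$ by one. We choose
$L$ with $j=0$. Since $\Phi$ is an equivalence,
$$ \chi(V,V)=\chi(L,L)=-C^2=2n(n-k), $$
and $V$ has charge $k$ by (\ref{charge}).

Choose $\omega_0$ orthogonal to no nonzero class of $\Pic Y$. For all but
countably many $\tau$, the class $\omega_0+\tau f$ has the same property, so its
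period is generic. By lemma \ref{stable}, a generic pair is realised. Lemmas
\ref{twistor} and \ref{wall} now give, for every metric, an irreducible $PU(n)$
instanton of charge $k$ that lifts to $SU(n)/\zed_r$.

Deform it as in lemma \ref{deform}, and let $K$ be the resulting holonomy. We
must show that $\fk=\mathfrak{su}(n)$. The Lie algebra $\fk=\bigoplus\fk_i$ is
semisimple and acts irreducibly on $\cpx^n$, with highest weight
$\lambda=(\lambda_i)$ and all $\lambda_i\neq0$. Each simple factor has charge
$k_i>0$, since a flat connection on $X$ is trivial. For an irreducible
$\fk$-module $W$ of highest weight $\mu$, the formula for the Dynkin index gives
$$ \frac1{8\pi^2}\int_X{\rm tr}_W(F\wedge F)=s(\mu)\dim W,\qquad
s(\mu)=\sum_ik_i\,\frac{(\mu_i,\mu_i+2\rho_i)}{\dim\fk_i}. $$
Here $\rho_i$ is half the sum of the positive roots, and long roots have square
$2$. In particular $s(\lambda)=s(\lambda^*)=k/n\geq1$, where $\lambda^*$ is the
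highest weight of the dual module.

Nonzero dominant weights of a simple Lie algebra have positive inner product, so
$s(\lambda+\lambda^*)>2$. The module of highest weight $\lambda+\lambda^*$
occurs in $\mathfrak{sl}(n,\cpx)$. By lemma \ref{deform} it does not occur in
$(\mathfrak{su}(n)/\fk)_\cpx$, so it occurs in $\fk_\cpx$. It follows that $\fk$
is simple, with highest root $\lambda+\lambda^*$.

Outside types $A$ and $C$ the highest root is a fundamental weight. In those two
types it is $\varpi_1+\varpi_l$ and $2\varpi_1$ respectively. Hence $\fk$ is
$\mathfrak{su}(n)$, or else $n\geq4$ is even and $\fk=\mathfrak{sp}(n/2)$. In
the second case $(\mathfrak{su}(n)/\fk)_\cpx$ is the primitive part $W$ of
$\Lambda^2\cpx^n$, and
$$ c_2(W)-2\dim W=(n-2)(k-n-1). $$
For admissible triples with $n\geq4$ even this is positive, contrary to lemma
\ref{deform}.
\end{proof}


\section{Instantons with charge nine} \label{nine}

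We pass from a subgroup to the whole group by means of the following consequence
of lemma \ref{deform}.

\begin{lem} \label{step}
Let $H\subset G$ be connected and semisimple, with $\fg/\fh$ a nontrivial
irreducible real representation of $H$. Suppose that there are $G$-instantons of
charge $k$ with holonomy $H$, and that all of them satisfy
$$ c_2((\fg/\fh)_\cpx)>2\dim(\fg/\fh). $$
Then there is a $G$-instanton of charge $k$ with full holonomy.
\end{lem}

\begin{proof}
The given instantons are irreducible, and no connected subgroup lies strictly
between $H$ and $G$. So the group $K$ of lemma \ref{deform} is either $G$ or a
conjugate of $H$. The inequality excludes the second possibility.
\end{proof}

\paragraph{Proof of theorem \ref{e8}.}
For an irreducible $E_8$ instanton, (\ref{index}) applied to the adjoint
representation gives $60k\geq496$. Hence $k\geq9$.

The group $E_8$ contains $H=SU(9)/\zed_3$ as a subgroup of maximal rank. The
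inclusion preserves charges, and
$$ (\mathfrak e_8)_\cpx=\mathfrak{sl}(9,\cpx)\oplus\Lambda^3\cpx^9\oplus
\Lambda^6\cpx^9 . $$
The last two summands are dual to each other and not isomorphic, so together
they form an irreducible real representation. Each has dimension $84$ and index
$21$. Proposition \ref{seed} provides instantons with holonomy $H$ for every
$k\geq9$. The inequality of lemma \ref{step} reads $42k>336$, and it holds for
$k\geq9$. So instantons with holonomy $E_8$ exist for every $k\geq9$.

Full holonomy is an open condition by lemma \ref{deform}. Since $E_8$ has
trivial centre, these instantons have trivial stabiliser. They therefore form a
manifold, whose dimension for $k=9$ is $2(540-496)=88$. \qed

\bigskip

The branch described in \cite{DMW} consists of the instantons of charge nine
with holonomy $E_6$, which exist by theorem \ref{full}. For these,
(\ref{index}) gives $h^1(W)=0$ when $W$ is the representation of dimension $27$.
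All their infinitesimal deformations as $E_8$ instantons thus lie within $E_6$,
which is why sequential Higgsing stops there. That branch has dimension $120$.
The new branch starts instead from the rank nine bundles whose spectral curves
are the members of the genus one pencil $|9e+11f+3\xi|$.

We record a numerical coincidence. The quaternionic dimension $22$ of the new
branch equals $h^{1,2}$ of the Fano threefolds of type 2-1 in the list of Mori
and Mukai \cite{MM}. These threefolds are fibred in del Pezzo surfaces of degree
one, and such surfaces encode $E_8$-bundles on elliptic curves \cite{FMW1}. We
expect them to describe the graphs of the new instantons, but we do not prove
this here.


\section{Instantons for other groups} \label{others}

\paragraph{Proof of theorem \ref{full}.}
For the representation $W$ in the table of section \ref{hol}, the number
$\kappa(G)$ is the least integer $k$ with $I(W)k\geq2\dim W$. So the condition
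is necessary, by (\ref{obstr}).

Conversely, let $k\geq\kappa(G)$. The case of $SU(n)$ is proposition \ref{seed}
with $r=1$, and $E_8$ was treated in section \ref{nine}.

For $Sp(n)$ we use induction on $n$, starting from $Sp(1)=SU(2)$. Take
instantons with full holonomy for $Sp(n-1)$ and $Sp(1)$, of charges $k-4$ and
$4$. If $n=2$, choose them inequivalent, which is possible because the moduli
spaces have positive dimension. By Goursat's lemma their sum has holonomy
$H=Sp(n-1)\times Sp(1)$. Here $(\fg/\fh)_\cpx=\cpx^{2n-2}\otimes\cpx^2$. Any
instanton with holonomy $H$ has charges $k_1\geq4(n-1)$ and $k_2\geq4$, by
(\ref{obstr}). Therefore
$$ c_2((\fg/\fh)_\cpx)=2k_1+2(n-1)k_2\geq16(n-1)>2\dim(\fg/\fh), $$
and lemma \ref{step} applies.

The remaining groups are treated in the order of the following table. Each
inclusion $H\subset G$ preserves charges, and $\fg/\fh$ is irreducible over
$\real$.
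$$
\begin{array}{l|l|c|c|c}
G & H & \dim(\fg/\fh) & c_2((\fg/\fh)_\cpx) & \text{range of }k \\ \hline
G_2               & SU(3)        & 6   & 2k  & k\geq7  \\
\Spin(7)          & G_2          & 7   & 2k  & k\geq8  \\
\Spin(n),\ n\geq8 & \Spin(n-1)   & n-1 & 2k  & k\geq n \\
F_4               & \Spin(9)     & 16  & 4k  & k\geq9  \\
E_6               & F_4          & 26  & 6k  & k\geq9  \\
E_7               & SU(8)/\zed_2 & 70  & 20k & k\geq10
\end{array}
$$
In the stated range, instantons with holonomy $H$ exist by proposition
\ref{seed} or by an earlier case. In every row the fourth column exceeds twice
the third. Lemma \ref{step} completes the proof. \qed

\paragraph{Proof of theorem \ref{irred}.}
For $E_8$ the statement was proved in section \ref{nine}. For the other groups,
let $H$ be the holonomy of an irreducible instanton, and let $W$ and $d$ be as
in the table of section \ref{hol}.

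The moment map $W\to\fg$ is equivariant, so it sends $W^H$ into $\fg^H=0$. By
the theorem of Kempf and Ness \cite{KN}, every vector of $W^H$ has a closed
$G^\cpx$-orbit. Hence the $d$ homogeneous generators of the ring of invariants
have no common zero on $W^H$ other than the origin, and $\dim W^H\leq d$. Now
(\ref{index}) gives $I(W)k\geq2(\dim W-d)$, which says that $k\geq\kappa_0(G)$.

Existence for $k\geq\kappa(G)$ follows from theorem \ref{full}. The remaining
cases all have $k=\kappa_0(G)=\kappa(G)-1$. For these we take an instanton with
holonomy $H$, again given by theorem \ref{full}, for the inclusions
$$ G_2\subset\Spin(7),\quad G_2\subset\Spin(8),\quad
\Spin(n-1)\subset\Spin(n)\ \ (n\geq9), $$
$$ SU(3)\subset G_2,\quad \Spin(8)\subset F_4 . $$
Each of them preserves charges and has $\fg^H=0$. \qed

\bigskip

Two questions are left open. The first is whether the spaces of instantons with
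full holonomy are always connected. The second is the existence problem for
bundles that do not lift to the simply connected group, where the answer depends
on the class in $H^2(X,\pi_1(G))$ as well as on the charge.


\end{document}
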